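\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\nn}{\mathtt{N}}
\newcommand{\FG}[1]{\mathbf{F}^{#1}}
\newcommand{\EG}{\hat{\mathbf{F}}^{3}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title[Birational automorphisms of weighted Fano hypersurfaces]{Birational automorphisms of quasismooth weighted Fano threefold hypersurfaces}
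\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find generators and relations for the birational automorphism group of every quasismooth Fano 3-fold hypersurface in the 95 families, over any field of characteristic zero. The group is a semidirect product of the biregular automorphism group with either a free product of at most five involutions or a plane crystallographic group. This removes the generality assumption from a theorem of Cheltsov and Park.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:introduction}

The birational automorphisms of a smooth cubic surface of Picard rank one over a perfect field are completely understood. Manin showed that they are generated by the biregular ones, by the Geiser involutions attached to rational points, and by the Bertini involutions attached to points of degree two. He also found defining relations, which come from triples of collinear points (see \cite{Ma72}). His theorem has no generality assumption. It covers special surfaces, on which some of the involutions become biregular. The aim of this paper is to prove an equally complete statement in dimension three.

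From now on, $X\subset\PP(1,a_2,a_3,a_4,a_5)$ is an \emph{arbitrary} quasismooth hypersurface of degree $d=a_2+a_3+a_4+a_5$ with terminal singularities. Such 3-folds form 95 families (see \cite{IF00}, \cite{JoKo01}), and $\nn$ denotes the entry number of the family of $X$, as in \cite{CP06}. The ground field is $\CC$ unless stated otherwise.

Corti, Pukhlikov and Reid proved in \cite{CPR} that a general $X$ is birationally rigid, and that $\Bir(X)$ is generated by $\Aut(X)$ and finitely many quadratic and elliptic involutions. Cheltsov and Park found the relations among these involutions in \cite[Theorem~1.1]{CP06}, again for a general $X$. The groups they obtained are of the form
\begin{align*}
\FG{\ell}&=\langle\tau_1,\ldots,\tau_\ell\mid\tau_1^2=\cdots=\tau_\ell^2=1\rangle,\\
\EG&=\langle\tau_1,\tau_2,\tau_3\mid\tau_1^2=\tau_2^2=\tau_3^2=(\tau_1\tau_2\tau_3)^2=1\rangle.
\end{align*}
Later, in \cite{CP17}, they proved that every $X$ is birationally rigid and gave generators of $\Bir(X)$. For special members of the families $\nn=7$ and $23$ this required involutions of a new kind, which they called invisible. To our knowledge, the relations have not been determined for special members.

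A singular point of $X$ is a \emph{maximal center} if the log pair $(X,\frac1n\MM)$ is not canonical there for some mobile linear system $\MM\subset|-nK_X|$. Let $\ell$ be the number of maximal centers. Our main result is the following.

\begin{theorem}
\label{theorem:main}
Every maximal center $P$ carries a birational involution $\tau_P$ that depends only on the pair $(X,P)$. The group $\Gamma_X$ generated by these involutions satisfies
$$
\Bir(X)=\Gamma_X\rtimes\Aut(X),\qquad \gamma\tau_P\gamma^{-1}=\tau_{\gamma(P)}\ \text{ for }\gamma\in\Aut(X).
$$
In these generators, $\Gamma_X$ has the presentation $\EG$ if $\nn\in\{4,9,17,27\}$ and $\ell=3$, and the presentation $\FG{\ell}$ in all other cases. The groups that occur are exactly the following, the first one in each line being the group of a general member:
\begin{itemize}
\item $\FG5$, $\FG0$ if $\nn=7$;
\item $\EG$, $\FG2$, $\FG0$ if $\nn=4,9,17,27$;
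\item $\FG3$, $\FG2$, $\FG1$, $\FG0$ if $\nn=20$;
\item $\FG2$, $\FG3$, $\FG0$ if $\nn=23$;
\item $\FG2$, $\FG1$, $\FG0$ if $\nn=5,12,13,25,31,33,38,58$;
\item $\FG2$, $\FG0$ if $\nn=6,15,30,36,40,41,42,44,61,68,76$;
\item $\FG1$, $\FG0$ if $\nn=2,8,16,18,24,26,32,43,45,46,47,48,54,56,60,65,69,74,79$;
\item $\FG0$ otherwise.
\end{itemize}
\end{theorem}

The maximal centers, and hence the group of a given $X$, are read off from its equation in Theorem~\ref{theorem:centers}. The family $\nn=23$ is the only one in which $\ell$ can grow under specialization. There $\Gamma_X$ is infinite dihedral for a general member, but contains a nonabelian free group for some special members. In the family $\nn=7$, the five involutions survive or become biregular all together.

Since the generators are canonical, the description descends to non-closed fields.

\begin{theorem}
\label{theorem:fields}
Let $V$ be a variety over a field $\Bbbk$ of characteristic zero such that $X=V_{\bar\Bbbk}$ is a quasismooth member of one of the 95 families. Let $\ell_0$ be the number of maximal centers of $X$ defined over $\Bbbk$. Then $\Bir(V)=\Gamma_V\rtimes\Aut(V)$, where
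\begin{itemize}
\item $\Gamma_V\cong\FG{\ell_0}$ if $\Gamma_X\not\cong\EG$;
\item $\Gamma_V\cong\EG$, $\FG2$, $\FG0$ for $\ell_0=3$, $1$, $0$, respectively, if $\Gamma_X\cong\EG$.
\end{itemize}
In particular, $\Bir(V)=\Aut(V)$ if and only if no maximal center is defined over $\Bbbk$.
\end{theorem}

We do not classify the finite groups $\Aut(X)$ here.

The main input from earlier work is the list of possible maximal centers in \cite{CP17}, recalled in Theorem~\ref{theorem:CP}. The involutions themselves come from \cite{CPR} and \cite{CP17}. The criterion for a quadratic point to be a maximal center, the exclusions in Lemmas~\ref{lemma:C-excluded}, \ref{lemma:20-excluded} and \ref{lemma:23-excluded}, and the existence of superrigid special members are also known (see \cite{CP17}, \cite{KOW}, \cite{CO}). We include short proofs of them. The idea that uniqueness of the maximal center gives a free product goes back to Manin and to Pukhlikov \cite{Pu88}, and it is the one used in \cite{CP06}. Related results are Shramov's relations for nodal quartic 3-folds \cite{Sh08} and the general theory of relations among Sarkisov links in \cite{Kal13} and \cite{BLZ}; we do not use them.

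Two further ingredients give Theorem~\ref{theorem:main}. First, we treat the elliptic and the invisible involutions together, as inversions in a family of plane cubics. A specialization argument shows that a natural point of the generic cubic has infinite order, and this decides exactly when the involution is not biregular. Second, we show that outside four families no linear system has two maximal centers, however special $X$ is.

Section~\ref{section:centers} contains the exclusion methods. The involutions are studied in Sections~\ref{section:quadratic} and \ref{section:elliptic}, and pairs of maximal centers in Section~\ref{section:pairs}. Theorems~\ref{theorem:main} and \ref{theorem:fields} are proved in Sections~\ref{section:automorphisms} and \ref{section:fields}. The Appendix shows that every group in the list occurs.

\section{Maximal centers.}
\label{section:centers}

We use homogeneous coordinates $x,y,z,t,w$ with $\wt(x)=1$. Let $F$ be the equation of $X$. We write $m\in F$ if the monomial $m$ occurs in $F$, and $O_u$ for the point at which only the coordinate $u$ is nonzero. The group $\mathrm{Cl}(X)$ is generated by $K_X$, and the anticanonical ring $R=\CC[x,y,z,t,w]/(F)$ is factorial. In particular, every coordinate cuts out a prime divisor on $X$.

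Let $P$ be a singular point of type $\frac1r(1,r_1,r_2)$, where $r_1+r_2=r$. Let $E_P$ be the exceptional divisor of its Kawamata blow up. Denote by $R_P\subset R$ the subring spanned by the homogeneous elements $p$ with $\ord_{E_P}(p)\geq\deg(p)/r$. For a set $T$ of singular points, let $Y_T\to X$ be the Kawamata blow up of all of them, and put $B_T=-K_{Y_T}$. Each point lowers the anticanonical degree of the 3-fold by $1/(rr_1r_2)$.

For a mobile linear system $\MM\subset|-nK_X|$, put
$$
e_P(\MM)=\ord_{E_P}(\MM)-\frac nr .
$$
The proper transform of $\MM$ on $Y_T$ then satisfies
\begin{equation}
\label{equation:class}
\MM_T\sim_\QQ nB_T-\sum_{P\in T}e_P(\MM)E_P .
\end{equation}
By \cite{Ka96}, the pair $(X,\frac1n\MM)$ is canonical near $P$ if and only if $e_P(\MM)\leq0$. We call the set $T$ \emph{maximal} if there is a mobile $\MM$ with $e_P(\MM)>0$ for all $P\in T$. Thus $P$ is a maximal center if and only if $\{P\}$ is maximal.

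\begin{theorem}[{\cite{CP17}; see also \cite[\S2]{CO}}]
\label{theorem:CP}
The 3-fold $X$ is not rational. If $\MM\subset|-nK_X|$ is mobile and $(X,\frac1n\MM)$ is not canonical, then $e_P(\MM)>0$ for some singular point $P$. Every maximal center is among the points listed in Table~\ref{table:types}. In particular, the 50 families absent from the table have no maximal centers.
\end{theorem}

\begin{table}[ht]
\caption{Possible maximal centers.}
\label{table:types}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{4.1cm}|c|c|p{3.3cm}|}
\hline
Type & $\nn$ & Weights of $x,y,z,t,w$ & $d$ & Points\\
\hline\hline
Q & 2, 8, 16, 18, 24, 26, 32, 43, 45, 46, 47, 48, 54, 56, 60, 65, 69, 74, 79 & $1,a_2,a_3,a_4,a_5$ & $2a_5+a_i$, $i<5$ & $O_w$\\
\hline
A & 4, 9, 17, 27 & $1,a,b,a+b,a+b$ & $3(a+b)$ & the three points of index $a+b$\\
\hline
B & 6, 15, 30, 41, 42, 68 & $1,a,b,a+b,2a+2b$ & $4(a+b)$ & the two points of index $a+b$\\
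\hline
C & 5, 12, 13, 20, 25, 31, 33, 38, 58 & $1,a,b,a+b,2a+b$ & $4a+3b$ & $O_t$ and $O_w$\\
\hline
D & 7, 20, 23, 36, 40, 44, 61, 76 & $1,b,2c,b+c,b+2c$ & $3b+5c$ & $O_w$; the points of index $b+c$; also $O_y$ if $\nn=23$\\
\hline
\end{tabular}
\end{table}

The weights in the table are not always increasing. In the order of $\nn$, the parameters are
\begin{align*}
\text{C}:\quad (a,b)&=(1,1),(1,2),(2,1),(1,3),(3,1),(1,4),(2,3),(3,2),(3,4);\\
\text{D}:\quad (b,c)&=(1,1),(1,2),(3,1),(1,3),(3,2),(5,1),(5,2),(5,3).
\end{align*}
The family $\nn=20$ is of both types C and D. In type D there are four points of index $b+c$ if $\nn=7$, and only one otherwise.

We say that a birational involution $\tau$ \emph{untwists} $P$ if it acts on $Y_P$ as an isomorphism in codimension one and $\tau(E_P)\neq E_P$. The following is standard.

\begin{lemma}
\label{lemma:untwisting}
Suppose that $\tau$ untwists $P$. Then there is $\kappa>0$ such that, for every mobile $\MM\subset|-nK_X|$,
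$$
\tau(\MM)\subset\big|-\big(n-\kappa e_P(\MM)\big)K_X\big|,\qquad e_P\big(\tau(\MM)\big)=-e_P(\MM).
$$
In particular, $P$ is a maximal center.
\end{lemma}

\begin{proof}
The involution $\tau$ acts on $\mathrm{Cl}(Y_P)\otimes\QQ$ and fixes $B_P$. Write $\tau(E_P)\sim_\QQ\kappa B_P+\kappa'E_P$. Then $\kappa>0$, because $\tau(E_P)$ is a prime divisor on $X$. The equality $\tau^2=1$ gives $\kappa'=-1$. The formulas now follow from \eqref{equation:class}. A base point free system has $e_P<0$, so its image has $e_P>0$.
\end{proof}

We will use explicit charts. Suppose that $P=O_u$, and that $x,v_1,v_2$ are orbifold coordinates at $P$ with $\wt(v_i)=r_i+j_ir$. The proper transform of the surface $x=0$ lies in $|B_P|$, and its complement $E_P^\circ$ in $E_P$ is an affine plane. Let $U\subset X$ be the affine chart $x=1$. The functions
\begin{equation}
\label{equation:chart}
1/u,\qquad v_1/u^{j_1},\qquad v_2/u^{j_2}
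\end{equation}
on $U$ are local coordinates along $E_P^\circ$, and the first of them defines $E_P$. If a curve coincides near $P$ with the axis of an orbifold coordinate of weight $r'/r$, then blowing up $P$ lowers its anticanonical degree by $1/(rr')$.

Assume that $x$ is one of the orbifold coordinates at each point of $T$. We call a closed irreducible curve in $U$ \emph{$T$-complete} if each of its branches at infinity tends to a point of $E_P^\circ$ for some $P\in T$. By \eqref{equation:chart}, this holds for a branch that tends to $P$ and along which $v_1/u^{j_1}$ and $v_2/u^{j_2}$ are bounded.

The next two lemmas are versions, for several points, of exclusion methods of \cite{CPR}, \cite{CP17} and \cite{Ok}.

\begin{lemma}
\label{lemma:curves}
If $U$ contains infinitely many $T$-complete curves, then $T$ is not maximal.
\end{lemma}

\begin{proof}
Suppose that $e_P(\MM)>0$ for all $P\in T$. Choose a $T$-complete curve whose closure $C\subset Y_T$ is not a base curve of $\MM_T$. The curve $C$ misses the proper transform of $x=0$, so $B_T\cdot C=0$. It meets some $E_P$ and lies in none of them. Hence $\MM_T\cdot C<0$ by \eqref{equation:class}, a contradiction.
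\end{proof}

Let $v\neq x$ be a coordinate that lies in $R_P$ for every $P\in T$. Consider the pencil on $Y_T$ spanned by $v$ and $x^{\wt(v)}$. Let $W$ be the normalization of its general member, and let $Z\sim_\QQ B_T|_W$ be the divisor cut on $W$ by the proper transform of $x=0$. Then $Z$ is supported over the base curves of the pencil, and $B_T\cdot Z=\wt(v)B_T^3$.

\begin{lemma}
\label{lemma:pencil}
Suppose that there is an effective $\QQ$-divisor $\Delta$ on $W$ with the same support as $Z$ such that $\Delta\cdot L\leq0$ for every component $L$ of $Z$. Then $T$ is not maximal. In particular, $T$ is not maximal if $B_T\cdot L\leq0$ for every base curve $L$ of the pencil.
\end{lemma}

\begin{proof}
Suppose that $T$ is maximal. By \eqref{equation:class}, for small $\varepsilon>0$ the class $B_T$ is the sum of the pull-back of $-\varepsilon K_X$ and an effective $\QQ$-divisor. So $B_T$ is big. As $W$ is general, $Z$ is big, and so is $\Delta$. Pull $\Delta$ back to a resolution of $W$, and let $\Pi$ be the positive part of its Zariski decomposition. Then $0\leq\Pi\leq\Delta$, so the hypothesis gives $\Pi\cdot\Delta\leq0$. But $\Pi\cdot\Delta=\Pi^2>0$. For the last assertion take $\Delta=Z$.
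\end{proof}

\section{Quadratic involutions.}
\label{section:quadratic}

We call a singular point $P$ of index $r$ \emph{quadratic} if there are coordinates $x,v_1,v_2,v,u$ in which $P=O_u$ and
\begin{equation}
\label{equation:quadratic}
F=u^2v+uf+g,\qquad f,g\in\CC[x,v_1,v_2,v].
\end{equation}
Then $x,v_1,v_2$ are orbifold coordinates at $P$, and $\wt(v_1)+\wt(v_2)=r$. The point is \emph{degenerate} if $v$ divides $f$. Let $\tau_P$ be the involution $u\mapsto-u-f/v$. It is biregular outside the surface $v=0$, and it is biregular everywhere if $P$ is degenerate.

\begin{lemma}
\label{lemma:quadratic}
A degenerate quadratic point is not a maximal center. If $P$ is nondegenerate, then $\tau_P$ untwists $P$, it exchanges $E_P$ with the surface $v=0$, and $\ord_{E_P}(v)=1+\wt(v)/r$. The involution $\tau_P$ depends only on $(X,P)$.
\end{lemma}

\begin{proof}
If $P$ is degenerate, then the surface $v=0$ is swept out by lines on which only $u$ varies. They are $\{P\}$-complete, so Lemma~\ref{lemma:curves} applies.

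Suppose that $P$ is nondegenerate. Solving \eqref{equation:quadratic} for $v$ near $P$ gives $\ord_{E_P}(v)=\deg(f)/r=1+\wt(v)/r$. The projection that forgets $u$ has degree two, and $\tau_P$ is its Galois involution. The plane $v=0$ in the target is dominated by $E_P$ and by the surface $v=0$ on $X$. These two divisors are therefore the two extensions of its valuation, and $\tau_P$ exchanges them. Hence $\tau_P$ permutes the prime divisors of $Y_P$.

Finally, an element of $R$ of degree $m<d-r=r+\wt(v)$ has the form $p_0+\sum_{i\geq1}u^ip_i$, where $p_0\in\CC[x,v_1,v_2,v]$ and $p_i\in\CC[x,v_1,v_2]$. Here $p_0\in R_P$, while a nonzero $u^ip_i$ has order exactly $m/r-i$. So $\CC[x,v_1,v_2,v]$ is the subring generated by the elements of $R_P$ of degree less than $d-r$. This subring determines $\tau_P$.
\end{proof}

Let us go through Table~\ref{table:types}.

In types Q, C and D the polynomial $F$ has degree two in $w$. By quasismoothness at $O_w$, the coefficient of $w^2$ can be taken as a coordinate. So $O_w$ is quadratic.

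In type A the cubic form $F(0,0,0,t,w)$ has three distinct roots $P_1,P_2,P_3$. Moving any of them to $O_w$ shows that it is quadratic. Write $\tau_i=\tau_{P_i}$. If $\{i,j,k\}=\{1,2,3\}$, then $P_j$ and $P_k$ form a fiber of the projection from $P_i$, and they lie outside the surface $v=0$. Thus
\begin{equation}
\label{equation:swap}
\tau_i\ \text{is biregular near $P_j$ and $P_k$ and exchanges them.}
\end{equation}
If $P_i$ is degenerate, then $\tau_i\in\Aut(X)$, so $P_j$ and $P_k$ are both maximal centers or neither is. Hence $\ell\neq1$.

In type B we can write
\begin{equation}
\label{equation:B}
F=w^2-t^4-g_2t^2-g_3t-g_4,\qquad g_i\in\CC[x,y,z].
\end{equation}
The substitutions $v=w\mp(t^2+g_2/2)$ show that both points of index $a+b$ are quadratic. They are degenerate if and only if $g_3=0$.

In type C the terms of $F$ of degree at least three in $t,w$ are multiples of $wt^2$ and $t^3$. If $wt^2\in F$, then a change of $w$ removes the terms divisible by $t^3$, and we get
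\begin{equation}
\label{equation:C}
F=zw^2+w(t^2+f_1t+f_2)+g_0t^2+g_1t+g_2,\qquad f_i,g_i\in\CC[x,y,z].
\end{equation}
In this case $O_t$ is quadratic and $O_w$ is nondegenerate.

\begin{lemma}
\label{lemma:C-excluded}
Suppose that $X$ is of type \textup{C} and $wt^2\notin F$. Then $O_t$ is not a maximal center.
\end{lemma}

\begin{proof}
The line $x=y=z=0$ lies on $X$. Quasismoothness along it forces the linear parts of the coefficients of $t^3$ and $w^2$ to be independent. So we may assume that these coefficients are $y$ and $z$. Then $x,z,w$ are orbifold coordinates at $O_t$. On $U$, the equations $y=0$ and $z=\mathrm{const}\neq0$ define a conic in the $(t,w)$-plane whose equation contains $w^2$. Along its branches at infinity $t\to\infty$ and $w/t$ is bounded. Its components are therefore $\{O_t\}$-complete, and Lemma~\ref{lemma:curves} applies.
\end{proof}

\section{Elliptic involutions.}
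\label{section:elliptic}

In this section $X$ is of type D, so that $\wt(x,y,z,t,w)=(1,b,2c,b+c,b+2c)$. Move a given point of index $b+c$ to $O_t$. Quasismoothness at $O_w$ gives $tw^2\in F$ unless $\nn=7$. Quasismoothness at $O_t$ gives $zt^3\in F$ unless $\nn=20$. We first dispose of two cases.

\begin{lemma}
\label{lemma:20-excluded}
Suppose that $\nn=20$ and $zt^3\notin F$. Then $O_t$ is not a maximal center.
\end{lemma}

\begin{proof}
The weights are $(1,1,4,3,5)$. By quasismoothness we may assume that the coefficient of $t^4$ is $y$. Then $x,z,w$ are orbifold coordinates at $O_t$. The surface $y=0$ in $U$ is an affine cubic surface in the coordinates $z,t,w$. One of the monomials $xz^3$ and $z^2w$ occurs in $F$. Otherwise $F\equiv y(t^4+\alpha z^3)$ modulo $(x,y,w)^2$ for some $\alpha\in\CC$, and $X$ is not quasismooth. Hence the curve at infinity of the cubic surface does not contain the line $t=0$. So $z/t$ and $w/t$ are bounded at infinity on a general plane section, and Lemma~\ref{lemma:curves} applies.
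\end{proof}

\begin{lemma}
\label{lemma:23-excluded}
Suppose that $\nn=23$, and that $y^3w\in F$ or $y^2t^2\in F$. Then $O_y$ is not a maximal center.
\end{lemma}

\begin{proof}
The weights are $(1,3,2,4,5)$, and $F(0,y,0,t,w)=tw^2+\alpha y^3w+\beta y^2t^2$. Put $T=\{O_y\}$.

Suppose that $\beta=0$. Then $\alpha\neq0$, and $x,t,z$ are orbifold coordinates at $O_y$. A change of $w$ removes the monomials $y^4z$, $y^4x^2$ and $xy^3t$. After it, $F$ is a cubic polynomial in $y,t$ over $\CC[x,z,w]$, with nonzero coefficient of $t^3$. So $t/y$ is bounded at infinity on a general curve $z=\mathrm{const}$, $w=\mathrm{const}$ in $U$. Lemma~\ref{lemma:curves} applies.

Suppose that $\beta\neq0$. We apply Lemma~\ref{lemma:pencil} to the pencil spanned by $x^2$ and $z$. Here $B_T\cdot Z=2(\frac7{60}-\frac16)=-\frac1{10}$. The pencil has no base curves in $E_{O_y}$. Indeed, if $\alpha\neq0$, then $x$ and $z$ are orbifold coordinates. If $\alpha=0$, then $x,t,w$ are orbifold coordinates and the leading form of $z$ contains $t^2$.

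If $\alpha\neq0$, there is only one base curve, and we are done. If $\alpha=0$, the base curves are $L=\{t=0\}$ and $L'=\{w^2+\beta y^2t=0\}$, each with multiplicity one. We have $B_T\cdot L=\frac1{15}-\frac16=-\frac1{10}$, and hence $B_T\cdot L'=0$.
\end{proof}

We call the remaining points of Table~\ref{table:types} in type D, other than $O_w$, \emph{elliptic}. An elliptic point $P$ has one of three normal forms.

\smallskip
\emph{Case \textup{I}: $P=O_t$, and $tw^2,zt^3\in F$.} The only monomials of degree at least four in $t,w$ are multiples of $t^4$. They can occur only for $\nn=20$ and $36$, and a change of $z$ removes them. Take the coefficient of $w^2$ as $t$, complete the square in $w$, and take the coefficient of $-t^3$ as $z$. We obtain
\begin{equation}
\label{equation:I}
F=tw^2+wf-(zt^3+g_1t^2+g_2t+k),\qquad f,g_1,g_2,k\in\CC[x,y,z].
\end{equation}

\emph{Case \textup{II}: $\nn=7$, $P=O_t$, and $tw^2\notin F$.} Take the coefficient of $w^2$ as $z$. Then
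\begin{equation}
\label{equation:II}
F=zw^2+t^2(z't+\lambda w)+F',
\end{equation}
where $z'\in\CC[x,y,z]$ contains the monomial $z$, the form $\lambda(x,y)$ is linear, and $F'$ has degree at most two in $t,w$ and at most one in $w$. We have $\lambda\neq0$. Otherwise $F\equiv z(w^2+\alpha t^3)$ modulo $(x,y,z)^2$ for some $\alpha\in\CC$, and $X$ is not quasismooth. In particular, $O_w$ is nondegenerate.

\smallskip
\emph{Case \textup{III}: $\nn=23$, $P=O_y$, and $y^3w,y^2t^2\notin F$.} Normalize $t$ and $w$ as in Case~I. Quasismoothness at $O_y$ allows us to take the coefficient of $-y^4$ as $z$. We have $xy^3t\in F$. Otherwise $F\equiv z(\alpha t^3-y^4)$ modulo $(x,z,w)^2$, and again $X$ is not quasismooth. After rescaling $x$,
\begin{equation}
\label{equation:III}
F=tw^2+wf-y^3s-H,\qquad s=yz+xt.
\end{equation}
Here $f\in\CC[x,y,z]$ has degree at most two in $y$, and $H\in\CC[x,y,z,t]$ has degree at most three in $y,t$. Both lie in the ideal $(x,z)$. Let $k$ be the value of $y^3s+H$ at $t=0$.

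\smallskip
Cases II and III are those of the invisible involutions of \cite{CP17}. In Cases I and III, the point $O_w$ is degenerate if and only if $f=0$. Moreover, $wf-k$ is irreducible, since it defines the prime divisor $t=0$.

Put $S=\CC[x,y,z]$ in Cases I and II, and $S=\CC[x,z,s]$ in Case III. Let $\psi\colon X\dasharrow\operatorname{Proj}S$ be the induced map, and let $\KK$ be the function field of $\operatorname{Proj}S$. The generic fiber of $\psi|_U$ is an affine cubic in the $(t,w)$-plane over $\KK$; in Case III we substitute $y=(s-xt)/z$. Let $C$ be its projective closure. The point $o=(t:w:1)=(0:1:0)$ is a smooth point of $C$. Since $X$ is not rational, $C$ is smooth.

\begin{lemma}
\label{lemma:infinity}
The points at infinity of $C$ are $o$ and one more closed point $E$. It has degree $1$ in Case \textup{II} and degree $2$ otherwise, and its valuation is that of $E_P$. In Cases \textup{I} and \textup{III}, the general fibers of $\psi|_U$ are $\{P,O_w\}$-complete.
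\end{lemma}

\begin{proof}
In Cases I and II the coordinates \eqref{equation:chart} on $E_P^\circ$ are $y$ and $\eta=w/t$. Dividing $F$ by $t^3$, we find that on $E_P^\circ$ one has $z=\eta^2$ in Case I and $z'=-\lambda\eta$ in Case II. In Case III the coordinates are $\theta=t/y$ and $\eta=w/y$. Dividing $F$ by $y^4$ and then by $y^3$, we find that on $E_P^\circ$ one has $z=-\theta$ and $s=\theta\eta^2+(\text{terms of lower degree in }\eta)$.

Thus $E_P$ dominates $\operatorname{Proj}S$ with the stated degree. Along $E_P$ the function $t$ has a pole and $w/t$ does not. So $E_P$ is a point at infinity different from $o$. The line at infinity meets $C$ at $o$ with multiplicity $2$ in Case II and $1$ otherwise, so there are no further points.

In Cases I and III, the tangent line at $o$ is $t=0$. On a general fiber, therefore, $t\to0$ along the branch at $o$, and $y,z$ stay bounded. This branch tends to $E_{O_w}^\circ$, because $x,y,z$ are orbifold coordinates at $O_w$. Along the other branches $t\to\infty$ and $w/t$ is bounded, so they tend to $E_P^\circ$.
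\end{proof}

Let $\tau_P$ be the inversion of $C$ with origin $o$, that is, the involution defined by $|2o|$. We regard it as a birational involution of $X$.

We need models of $C$ in codimension one. Let $h\in S$ be a homogeneous prime element, and let $\mathcal O_h\subset\KK$ be its valuation ring. Dehomogenize $F$ by a Laurent monomial of degree one in the generators of $S$ that is not affected by $h$, that is, has no zero or pole along $h=0$. This gives a cubic polynomial in $t,w$ over $\mathcal O_h$, and hence a model $\mathcal C_h\subset\PP^2_{\mathcal O_h}$ of $C$. There is one exception: in Case III with $h=z$ we use the variables $y,w$, substituting $t=(s-yz)/x$. These models have two properties.
\begin{itemize}
\item[(a)] The line at infinity is not a component of the special fiber.
\item[(b)] The section $o$ passes through a smooth point of the special fiber, except in Case II with $h=z$. In that case the section $E$ does.
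\end{itemize}
Both are clear when the cubic polynomial contains $tw^2$. In Case II the cubic part is $t^2(z't+\lambda w)$ with $z'$ and $\lambda$ coprime, and the coefficient of $w^2$ is $z$. In Case III with $h=z$, the coefficients of $w^2$ and $y^3$ reduce to $s/x$ and $-s+\mathrm{const}\cdot x^5$, which are nonzero.

\begin{lemma}
\label{lemma:torsion}
Suppose that $O_w$ is nondegenerate. Then the class of $E-\deg(E)\,o$ has infinite order in $\operatorname{Pic}(C)$.
\end{lemma}

\begin{proof}
Let $o'$ be the third point of intersection of $C$ with its tangent line at $o$. Comparing this line with the line at infinity gives $E-\deg(E)\,o\sim o'-o$. We claim that $o'\neq o$, and that these two sections meet at a smooth point of the special fiber of some $\mathcal C_h$.

In Case II we have $o'=E$, given by $z't+\lambda w=0$, and we take $h=\lambda$. In Cases I and III the point $o'$ is given by $t=0$ and $w=k/f$, where $y=s/z$ in Case III. The polynomials $f\neq0$ and $k$ are coprime. In Case I, take for $h$ any prime factor of $f$. In Case III, the degree of $f$ is odd, so $f$ has a prime factor other than $z$. Take the prime $h\neq z$ of $S$ that corresponds to it under the substitution $y=s/z$. This proves the claim.

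The two sections then meet in the N\'eron model of $C$ over $\mathcal O_h$ as well. In residue characteristic zero, the kernel of reduction in the N\'eron model is torsion free (see \cite[\S7.3]{BLR}). Hence $o'-o$ has infinite order.
\end{proof}

\begin{proposition}
\label{proposition:elliptic}
Let $P$ be an elliptic point. If $O_w$ is degenerate, then $P$ is not a maximal center. If $O_w$ is nondegenerate, then $\tau_P$ untwists $P$. The involution $\tau_P$ depends only on $(X,P)$.
\end{proposition}

\begin{proof}
Suppose that $O_w$ is degenerate. Then we are in Case I or III, with $f=0$ and $k$ irreducible of degree $d$. Infinitely many fibers of $\psi|_U$, with $z\neq0$ in Case III, contain the line $t=0$. The residual conic has an equation $w^2=q(t)$ with $\deg q\leq2$. So $w/t$ is bounded along its branches at infinity, and its components are $\{P\}$-complete. Lemma~\ref{lemma:curves} applies.

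Suppose that $O_w$ is nondegenerate. By Lemma~\ref{lemma:infinity}, the prime divisors of $Y_P$ that dominate $\operatorname{Proj}S$ are exactly the closed points of $C$ other than $o$. The involution $\tau_P$ permutes them. It does not fix $E$, since otherwise $E-\deg(E)\,o$ would be a $2$-torsion class.

Any other prime divisor of $Y_P$ is cut out by a homogeneous prime $p\in R$ that divides an element of $S$. The function $p/x^{\deg p}$ is invertible on the affine part of $C$, so its divisor is a multiple of $E-\deg(E)\,o$. By Lemma~\ref{lemma:torsion} this divisor is zero. Hence $p$ lies in the fraction field of $S$. A prime factor $h$ of its denominator would be invertible on the affine part of $\mathcal C_h$, contrary to (a). So $p\in S$.

It follows that every homogeneous prime $h\in S$ remains prime in $R$, and that these primes cut out all the remaining divisors of $Y_P$. By (a), the special fiber of $\mathcal C_h$ is integral, and its generic point is that of the divisor $h=0$ on $X$. By (b), it is geometrically integral. Also by (b), the line bundle $\mathcal O_C(2o)$ extends to $\mathcal C_h$: take $\mathcal O(2o)$, or $\mathcal O(1)(-E)$ in the exceptional case. A line bundle of degree two on an integral plane cubic is base point free, with $h^0=2$ and $h^1=0$. The extension therefore defines a finite flat double cover $\mathcal C_h\to\PP^1_{\mathcal O_h}$, whose covering involution extends $\tau_P$. Thus $\tau_P$ preserves the divisor $h=0$. We have shown that $\tau_P$ untwists $P$.

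It remains to see that $\tau_P$ is canonical. The point $o$ is the only place of $\CC(X)$ over $\KK$ that is not a divisor on $Y_P$. So it suffices to describe $\KK$ in terms of $(X,P)$. If $\nn=7$, then $\KK$ is generated by the ratios of the elements of $R$ of degree two that vanish at $P$. Otherwise we are in Case I or III, and $O_w$ is the only point of its index. We have $S\subset R_P$ by the proof of Lemma~\ref{lemma:infinity}, and $S\subset R_{O_w}$ because $x,y,z,t\in R_{O_w}$. Conversely, for a homogeneous $p\in R_P\cap R_{O_w}$, the function $p/x^{\deg p}$ is constant on every $\{P,O_w\}$-complete curve. Hence it lies in $\KK$. So $\KK$ consists of the ratios of elements of $R_P\cap R_{O_w}$ of equal degree.
\end{proof}

Together with Theorem~\ref{theorem:CP} and Section~\ref{section:quadratic}, this proves the following.

\begin{theorem}
\label{theorem:centers}
The maximal centers of $X$ are exactly
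\begin{itemize}
\item the nondegenerate quadratic points in Table~\ref{table:types};
\item all the elliptic points, if $X$ is of type \textup{D} and $O_w$ is nondegenerate.
\end{itemize}
Each maximal center $P$ is untwisted by $\tau_P$, and $\gamma\tau_P\gamma^{-1}=\tau_{\gamma(P)}$ for every $\gamma\in\Aut(X)$.
\end{theorem}

\begin{corollary}
\label{corollary:values}
The number $\ell$ lies in $\{0,1\}$ in type \textup{Q}, in $\{0,2,3\}$ in type \textup{A}, and in $\{0,2\}$ in type \textup{B}. It lies in $\{0,5\}$ if $\nn=7$, in $\{0,1,2,3\}$ if $\nn=20$, and in $\{0,2,3\}$ if $\nn=23$. In the other families it lies in $\{0,1,2\}$ for type \textup{C}, and in $\{0,2\}$ for type \textup{D}.
\end{corollary}

\section{Pairs of maximal centers.}
\label{section:pairs}

\begin{proposition}
\label{proposition:pairs}
Suppose that $X$ is not of type \textup{A}. Then no set $T$ of two maximal centers is maximal.
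\end{proposition}

By Theorem~\ref{theorem:centers}, the following four lemmas cover all the pairs.

\begin{lemma}
\label{lemma:pairs-curves}
The set $T$ is not maximal in each of the following cases:
\begin{itemize}
\item $X$ is of type \textup{B}, and $T$ consists of the two points of index $a+b$;
\item $X$ is of type \textup{C}, $wt^2\in F$, and $T=\{O_t,O_w\}$;
\item $X$ is of type \textup{D}, and $T=\{P,O_w\}$ for an elliptic point $P$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we exhibit infinitely many $T$-complete curves and apply Lemma~\ref{lemma:curves}.

In type B, use \eqref{equation:B} and take the curves on which $y$ and $z$ are constant. At infinity $w/t^2\to\pm1$, and $x,y,z$ are orbifold coordinates at both points of $T$.

In type C, use \eqref{equation:C} and take the curves
$$
z=0,\qquad y=\mathrm{const},\qquad w=-\frac{g_0t^2+g_1t+g_2}{t^2+f_1t+f_2}.
$$
Along a branch at infinity, either $t\to\infty$ and $w$ is bounded, or $w\to\infty$ and $t$ is bounded. The orbifold coordinates are $x,y,z$ at $O_t$ and $x,y,t$ at $O_w$. So these curves are $T$-complete.

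In type D, Cases I and III follow from Lemma~\ref{lemma:infinity}. In Case II, put $z=0$ and give $y$ a general value in \eqref{equation:II}. Then $w$ is a rational function of $t$, with denominator of degree two and numerator of degree at most three. Along a branch at infinity of its graph, either $t\to\infty$ and $w/t$ is bounded, or $w\to\infty$ and $t$ is bounded. The orbifold coordinates are $x,y,w$ at $O_t$ and $x,y,t$ at $O_w$. So the graph is $T$-complete.
\end{proof}

In the next three lemmas we use the coordinates of type D.

\begin{lemma}
Suppose that $\nn=20$, and that the points of indices $3$ and $4$ are maximal centers. Then the set $T$ of these two points is not maximal.
\end{lemma}

\begin{proof}
The weights are $(1,1,4,3,5)$. By Lemmas~\ref{lemma:C-excluded} and \ref{lemma:20-excluded}, we have
$$
F(0,0,z,t,w)=tw^2+\alpha zt^3+\beta z^2w,\qquad\alpha\beta\neq0.
$$
This polynomial is irreducible, and $x,y$ are among the orbifold coordinates at both points. So the pencil spanned by $x$ and $y$ has a single base curve on $Y_T$. Since $B_T^3=\frac{13}{60}-\frac16-\frac1{12}<0$, Lemma~\ref{lemma:pencil} applies.
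\end{proof}

\begin{lemma}
Suppose that $\nn=7$. Then no set $T$ of two points of index $2$ is maximal.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lemma:pencil} to the pencil spanned by $x$ and $y$. At each point of index $2$ the orbifold coordinates are $x,y,w$, so there are no base curves in the exceptional divisors. We may write $F(0,0,z,t,w)=zw^2+q(z,t)$, where the four distinct roots of the quartic $q$ are the points of index $2$. If $z$ does not divide $q$, then there is a single base curve, and $B_T^3=\frac23-1<0$.

Suppose that $z$ divides $q$. Then $O_t$ is a point of Case II. The base curves are $L=\{z=0\}$ and $L'=\{w^2+q/z=0\}$, of anticanonical degrees $\frac16$ and $\frac12$ on $X$, and $Z=L+L'$. The curve $L$ passes through $O_t$, and $L'$ passes through the other three points of index $2$. If $O_t\in T$, then $B_T\cdot L=-\frac13$ and $B_T\cdot L'=0$, and we are done.

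If $O_t\notin T$, then $B_T\cdot L=\frac16$ and $B_T\cdot L'=-\frac12$. The curves $L$ and $L'$ meet transversally at a single point, which is a smooth point of $X$. The general member of the pencil is smooth there, because $\lambda\neq0$ in \eqref{equation:II}. So on $W$ we have
$$
L\cdot L'=1,\qquad L^2=-\tfrac56,\qquad L'^2=-\tfrac32 .
$$
The divisor $\Delta=3L+2L'$ satisfies $\Delta\cdot L=-\frac12$ and $\Delta\cdot L'=0$.
\end{proof}

\begin{lemma}
Suppose that $\nn=23$ and that $O_y$ is elliptic. Then $T=\{O_y,O_t\}$ is not maximal.
\end{lemma}

\begin{proof}
We use \eqref{equation:III} and apply Lemma~\ref{lemma:pencil} to the pencil spanned by $x^2$ and $z$. Its base curves on $X$ are $L_1=\{x=z=t=0\}$ and $L_2=\{x=z=w=0\}$.

At $O_t$ the orbifold coordinates $x,y,w$ have weights $\frac14(1,3,1)$, and the leading form of $z$ contains $w^2$. So there are no base curves in $E_{O_t}$. At $O_y$ the orbifold coordinates $x,t,w$ have weights $\frac13(1,1,2)$, and the leading form of $z$ is $-xt$. So there is one more base curve, namely $L_3=\{x=0\}\subset E_{O_y}\cong\PP(1,1,2)$. We have
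$$
B_T\cdot L_1=\tfrac1{15}-\tfrac16=-\tfrac1{10},\qquad B_T\cdot L_2=\tfrac1{12}-\tfrac13-\tfrac1{12}=-\tfrac13,\qquad B_T\cdot L_3=\tfrac12 .
$$

The curves $L_1$ and $L_2$ are disjoint on $Y_T$, and $L_1$ has multiplicity one in $Z$. The curves $L_2$ and $L_3$ meet only at the origin of the smooth chart
$$
y=1,\qquad t=e^{1/3},\qquad x=e^{1/3}x_1,\qquad w=e^{2/3}w_1 .
$$
Near this point, the general member $z=\mu x^2$ of the pencil has the equation $x_1\cdot(\text{unit})=ew_1^2$. It is smooth, with $L_3=\{e=0\}$ and $L_2=\{w_1=0\}$. Therefore
$$
Z=L_1+2L_2+L_3,\qquad L_2\cdot L_3=1,\qquad L_2^2=\tfrac12\big(-\tfrac13-1\big)=-\tfrac23 .
$$
The divisor $\Delta=Z-\frac12L_2$ satisfies $\Delta\cdot L_1=-\frac1{10}$ and $\Delta\cdot L_2=\Delta\cdot L_3=0$.
\end{proof}

This proves Proposition~\ref{proposition:pairs}. We need it in the following strict form.

\begin{corollary}
\label{corollary:strict}
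Suppose that $X$ is not of type \textup{A}. Let $P\neq Q$ be maximal centers, and let $\MM$ be a mobile linear system with $e_Q(\MM)>0$. Then $e_P(\MM)<0$.
\end{corollary}

\begin{proof}
Suppose that $e_P(\MM)\geq0$. Choose a mobile system $\mathcal N$ with $e_P(\mathcal N)>0$. The sums of $j$ members of $\MM$ and one member of $\mathcal N$ span a mobile system. For $j\gg0$ it has $e_P>0$ and $e_Q>0$, contrary to Proposition~\ref{proposition:pairs}.
\end{proof}

\section{Birational automorphisms.}
\label{section:automorphisms}

Fix $m$ such that $-mK_X$ is very ample. For $\phi\in\Bir(X)$, let $\MM_\phi\subset|-n(\phi)K_X|$ be the proper transform of $|-mK_X|$ under $\phi^{-1}$. Put $e_P(\phi)=e_P(\MM_\phi)$. If $\phi$ is biregular, then $e_P(\phi)=-m/r$ at every point $P$ of index $r$.

\begin{lemma}
\label{lemma:generation}
The subgroup $\Gamma_X$ is normal, and $\Bir(X)=\Aut(X)\cdot\Gamma_X$.
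\end{lemma}

\begin{proof}
Suppose that $\phi$ is not biregular. By the Noether--Fano inequality \cite[Theorem~4.2]{Co95}, the pair $(X,\frac1{n(\phi)}\MM_\phi)$ is not canonical. So $e_P(\phi)>0$ for some $P$ by Theorem~\ref{theorem:CP}. Then $n(\phi\tau_P)<n(\phi)$ by Theorem~\ref{theorem:centers} and Lemma~\ref{lemma:untwisting}. Induction on $n(\phi)$ gives the second assertion. The first follows, because $\Aut(X)$ permutes the involutions $\tau_P$.
\end{proof}

\begin{lemma}
\label{lemma:free}
Suppose that $X$ is not of type \textup{A}. Then $\Gamma_X$ has the presentation $\FG{\ell}$, and $\Gamma_X\cap\Aut(X)=1$.
\end{lemma}

\begin{proof}
Let $\phi=\tau_{P_1}\cdots\tau_{P_j}$, where $j\geq1$ and $P_i\neq P_{i+1}$ for all $i$. It is enough to show that $e_{P_j}(\phi)>0$, since then $\phi$ is not biregular. Put $\phi'=\phi\tau_{P_j}$. If $j=1$, then $\phi'$ is the identity and $e_{P_j}(\phi')<0$. If $j>1$, then $e_{P_{j-1}}(\phi')>0$ by induction, so $e_{P_j}(\phi')<0$ by Corollary~\ref{corollary:strict}. In both cases $e_{P_j}(\phi)=-e_{P_j}(\phi')>0$ by Lemma~\ref{lemma:untwisting}.
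\end{proof}

For type A we use an action on the plane $\Lambda=\{\epsilon\in\mathbb R^3\mid\epsilon_1+\epsilon_2+\epsilon_3=3\}$. Consider the point reflections
$$
\sigma_1(\epsilon)=(0,3,3)-\epsilon,\qquad\sigma_2(\epsilon)=(3,0,3)-\epsilon,\qquad\sigma_3(\epsilon)=(3,3,0)-\epsilon .
$$
The group $G$ that they generate consists of the maps
\begin{equation}
\label{equation:G}
\epsilon\mapsto\nu+\epsilon\quad\Big(\sum\nu_i=0\Big),\qquad\epsilon\mapsto\nu-\epsilon\quad\Big(\sum\nu_i=6\Big),\qquad\nu\in3\ZZ^3 .
\end{equation}
The point $(1,1,1)$ has trivial stabilizer in $G$. The natural map $\EG\to G$ is an isomorphism. Indeed, in $\EG$ the elements $\tau_1\tau_2$ and $\tau_1\tau_3$ commute and generate a subgroup of index two, and their images are independent translations.

\begin{lemma}
\label{lemma:A}
Suppose that $X$ is of type \textup{A}. Then $\Gamma_X\cap\Aut(X)=1$. The group $\Gamma_X$ has the presentation $\EG$ if $\ell=3$, and $\FG2$ if $\ell=2$.
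\end{lemma}

\begin{proof}
The generic fiber of $X\dasharrow\PP(1,a,b)$ is a plane cubic, which is smooth because $X$ is not rational. The involution $\tau_i$ acts on it as the involution of the projection from one of its three points at infinity. So it has the form $p\mapsto p_i-p$ in the group law. A product of three such maps has the same form, and hence $(\tau_1\tau_2\tau_3)^2=1$.

Put $r=a+b$, $T=\{P_1,P_2,P_3\}$ and $E_i=E_{P_i}$. Suppose that $P_1$ is a maximal center. By Lemma~\ref{lemma:quadratic} and \eqref{equation:swap}, the involution $\tau_1$ acts on $Y_T$ as an isomorphism in codimension one and exchanges $E_2$ with $E_3$. The divisor $\tau_1(E_1)$ is cut out by a coordinate of weight $r$ that has order $2$ along $E_1$ and does not vanish at $P_2$ or $P_3$. Hence
$$
\tau_1(E_1)\sim_\QQ rB_T-E_1+E_2+E_3 .
$$
By \eqref{equation:class}, the involution $\tau_1$ changes the triple $(e_1,e_2,e_3)$, where $e_i=e_{P_i}(\MM)$, into $(-e_1,e_1+e_3,e_1+e_2)$. The same holds for the other maximal centers after permuting the indices.

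Put $\epsilon(\phi)=-\frac rm\big(e_{P_1}(\phi),e_{P_2}(\phi),e_{P_3}(\phi)\big)$. Then $\epsilon(\phi)=(1,1,1)$ if $\phi$ is biregular. If $\epsilon(\phi)\in\Lambda$, the formula above says that $\epsilon(\phi\tau_i)=\sigma_i(\epsilon(\phi))$ for every maximal center $P_i$. Suppose that a word $\tau_{i_1}\cdots\tau_{i_j}$ in the generators of $\Gamma_X$ is biregular. Then $\sigma_{i_j}\cdots\sigma_{i_1}$ fixes $(1,1,1)$, so the word is trivial in $\EG$. This proves the lemma, because any two of the $\sigma_i$ generate an infinite dihedral group.
\end{proof}

Theorem~\ref{theorem:main} follows from Theorem~\ref{theorem:centers}, Corollary~\ref{corollary:values}, Lemmas~\ref{lemma:generation}--\ref{lemma:A}, and the examples in the Appendix.

\section{Non-closed fields.}
\label{section:fields}

We now prove Theorem~\ref{theorem:fields}. Theorem~\ref{theorem:CP} and the Noether--Fano inequality hold over $\bar\Bbbk$ by the Lefschetz principle. The other arguments are algebraic, if a function is called bounded along a branch when it has no pole there. So Theorem~\ref{theorem:main} holds for $X=V_{\bar\Bbbk}$.

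The Galois group of $\bar\Bbbk/\Bbbk$ acts on $\Bir(X)$, with invariants $\Bir(V)$. It preserves $\Aut(X)$ and permutes the maximal centers. By the intrinsic descriptions in the proofs of Lemma~\ref{lemma:quadratic} and Proposition~\ref{proposition:elliptic}, it permutes the involutions $\tau_P$ in the same way. Hence $\Bir(V)=\Gamma_V\rtimes\Aut(V)$, where $\Gamma_V$ is the group of invariants in $\Gamma_X$.

Suppose that $\Gamma_X\cong\FG{\ell}$. Every element is given by a unique reduced word, and it is invariant if and only if each letter is. So $\Gamma_V\cong\FG{\ell_0}$.

Suppose that $\Gamma_X\cong\EG$, and identify it with $G$. The Galois group permutes the coordinates of the vector $\nu$ in \eqref{equation:G}. If $\ell_0=3$, the action is trivial. If $\ell_0=0$, it is transitive on the coordinates. An invariant $\nu$ is then $(0,0,0)$ or $(2,2,2)$, and the latter is not in $3\ZZ^3$. So $\Gamma_V$ is trivial.

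If $\ell_0=1$, we may assume that $P_2$ and $P_3$ are conjugate. The invariant elements are those with $\nu_2=\nu_3$. They form an infinite dihedral group, generated by the reflections with $\nu=(0,3,3)$ and $\nu=(6,0,0)$. These are $\tau_1$ and $\tau_2\tau_1\tau_3$. Theorem~\ref{theorem:fields} is proved.

\section{Appendix.}
\label{section:appendix}

We check that all the values of $\ell$ allowed by Corollary~\ref{corollary:values} occur. In this section the coordinates $x,y,z,t,w$ are ordered by increasing weights $1,a_2,a_3,a_4,a_5$.

On a general member no quadratic point is degenerate. Moreover, $wt^2\in F$ in type C, the point of index $3$ is elliptic if $\nn=20$, and it is not elliptic if $\nn=23$. This gives the first group in each line of Theorem~\ref{theorem:main}.

Let $F_0$ be the sum of $x^d$ and the polynomial in Table~\ref{table:examples}, taken with general coefficients. For $\nn\neq23$, it is a sum of polynomials of the form $u_1^{m_1}u_2+\cdots+u_{j-1}^{m_{j-1}}u_j+u_j^{m_j}$ in disjoint sets of variables, with all $m_i\geq2$. So it has an isolated singularity at the origin. For $\nn=23$, Bertini's theorem leaves only the lines $x=y=t=0$ and $x=y=w=0$ to be checked. On the first, $\partial_tF_0$ and $\partial_yF_0$ have no common zero. On the second, $\partial_xF_0$ and $\partial_yF_0$ have none. Thus $F_0$ always defines a quasismooth member, and $\ell=0$ for it by Theorem~\ref{theorem:centers}.

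Quasismoothness is an open condition. For small $\varepsilon\neq0$, Theorem~\ref{theorem:centers} gives the remaining values:
\begin{itemize}
\item in type A, the equation $F_0+\varepsilon tx^{d-a_4}$ gives $\ell=2$;
\item in type C, including $\nn=20$, the equation $F_0+\varepsilon wx^{d-a_5}$ gives $\ell=1$;
\item for $\nn=20$, the equation $F_0+\varepsilon wx^8+\varepsilon z^3t$ gives $\ell=2$;
\item for $\nn=23$, the equation $F_0+\varepsilon wx^9$ gives $\ell=3$.
\end{itemize}

\begin{table}[ht]
\caption{Members without maximal centers; the monomial $x^d$ is omitted.}
\label{table:examples}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l||c|l||c|l|}
\hline
$\nn$ & Polynomial & $\nn$ & Polynomial & $\nn$ & Polynomial\\
\hline\hline
2 & $w^2t+t^5+z^5+y^5$ & 24 & $w^2y+t^3+z^7x+y^{15}$ & 45 & $w^2z+t^4+z^5+y^5t$\\
4 & $w^2t+t^3+z^6+y^6$ & 25 & $w^2y+t^3z+z^5+y^{15}$ & 46 & $w^2y+t^3+z^7+y^{21}$\\
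5 & $w^2z+t^3y+z^7+y^7$ & 26 & $w^2z+t^3+z^5+y^{15}$ & 47 & $w^2z+t^3+z^4y+y^{21}$\\
6 & $w^2+t^4+z^8+y^8$ & 27 & $w^2t+t^3+z^5+y^7x$ & 48 & $w^2z+t^3+z^7+y^{10}x$\\
7 & $w^2t+t^4+z^4+y^8$ & 30 & $w^2+t^4+z^5y+y^{16}$ & 54 & $w^2z+t^3+z^4+y^{24}$\\
8 & $w^2z+t^3+z^9+y^9$ & 31 & $w^2z+t^3y+z^4+y^{16}$ & 56 & $w^2y+t^3+z^8+y^{12}$\\
9 & $w^2t+t^3+z^4y+y^9$ & 32 & $w^2y+t^4+z^5x+y^8$ & 58 & $w^2z+t^3y+z^6+y^8$\\
12 & $w^2z+t^3y+z^5+y^{10}$ & 33 & $w^2z+t^3y+z^4t+y^8x$ & 60 & $w^2t+t^4+z^4y+y^6$\\
13 & $w^2y+t^3z+z^5x+y^{11}$ & 36 & $w^2z+t^3+z^3t+y^{18}$ & 61 & $w^2t+t^3y+z^5+y^6x$\\
15 & $w^2+t^4+z^6+y^{12}$ & 38 & $w^2y+t^3z+z^6+y^9$ & 65 & $w^2z+t^3+z^5y+y^{13}x$\\
16 & $w^2z+t^3+z^6+y^{12}$ & 40 & $w^2t+t^3z+z^4y+y^6x$ & 68 & $w^2+t^4+z^7+y^9x$\\
17 & $w^2t+t^3+z^4+y^{12}$ & 41 & $w^2+t^4+z^5+y^{20}$ & 69 & $w^2z+t^4+z^4y+y^7$\\
18 & $w^2z+t^4+z^6+y^6$ & 42 & $w^2+t^4+z^6y+y^{10}$ & 74 & $w^2z+t^3+z^5t+y^{10}$\\
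20 & $w^2z+t^3y+z^4x+y^{13}$ & 43 & $w^2y+t^4+z^5+y^{10}$ & 76 & $w^2t+t^3z+z^5+y^6$\\
23 & $w^2t+t^3y+z^4y+z^3tx+y^7$ & 44 & $w^2t+t^3y+z^4+y^{10}$ & 79 & $w^2z+t^3+z^6y+y^{11}$\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{BLZ} J.~Blanc, S.~Lamy, S.~Zimmermann, \emph{Quotients of higher-dimensional Cremona groups}, Acta Math. \textbf{226} (2021), 211--318.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{CO} L.~Campo, T.~Okada, \emph{K-stability of Fano threefold hypersurfaces of index 1}, arXiv:2409.09492.

\bibitem{CP06} I.~Cheltsov, J.~Park, \emph{Weighted Fano threefold hypersurfaces}, J. Reine Angew. Math. \textbf{600} (2006), 81--116.

\bibitem{CP17} I.~Cheltsov, J.~Park, \emph{Birationally rigid Fano threefold hypersurfaces}, Mem. Amer. Math. Soc. \textbf{246} (2017), no.~1167; arXiv:1309.0903.

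\bibitem{Co95} A.~Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. \textbf{4} (1995), 223--254.

\bibitem{CPR} A.~Corti, A.~Pukhlikov, M.~Reid, \emph{Fano 3-fold hypersurfaces}, in: Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. \textbf{281} (2000), 175--258.

\bibitem{IF00} A.~R.~Iano-Fletcher, \emph{Working with weighted complete intersections}, in: Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. \textbf{281} (2000), 101--173.

\bibitem{JoKo01} J.~Johnson, J.~Koll\'ar, \emph{Fano hypersurfaces in weighted projective 4-spaces}, Experiment. Math. \textbf{10} (2001), 151--158.

\bibitem{Kal13} A.-S.~Kaloghiros, \emph{Relations in the Sarkisov program}, Compos. Math. \textbf{149} (2013), 1685--1709.

\bibitem{Ka96} Y.~Kawamata, \emph{Divisorial contractions to 3-dimensional terminal quotient singularities}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 241--246.

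\bibitem{KOW} I.-K.~Kim, T.~Okada, J.~Won, \emph{K-stability of birationally superrigid Fano 3-fold weighted hypersurfaces}, arXiv:2011.07512.

\bibitem{Ma72} Yu.~Manin, \emph{Cubic forms}, Nauka, Moscow, 1972.

\bibitem{Ok} T.~Okada, \emph{Birational Mori fiber structures of $\QQ$-Fano 3-fold weighted complete intersections, II}, arXiv:1310.5320.

\bibitem{Pu88} A.~Pukhlikov, \emph{Birational automorphisms of a three-dimensional quartic with an elementary singularity}, Mat. Sb. \textbf{135} (1988), 472--496.

\bibitem{Sh08} C.~Shramov, \emph{Birational automorphisms of nodal quartic threefolds}, arXiv:0803.4348.

\end{thebibliography}

\end{document}
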